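# Counting all binary quartic forms with dihedral Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsang and Xiao counted classes of integral binary quartic forms with Galois group $D_4$ inside each of infinitely many families, and left the total count open. We determine the total count, with an explicit leading constant, a secondary term and a power-saving error. The same method gives a secondary term and a power saving in the recent count of $D_4$ quartic polynomials by Anderson, Chow, Dietmann, Hokken and Koymans.

## 1. Introduction

For $F=a_4x^4+a_3x^3y+a_2x^2y^2+a_1xy^3+a_0y^4$ put
$$I=12a_4a_0-3a_3a_1+a_2^2,\qquad J=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_3^2a_0-2a_2^3.$$
The discriminant is $\Delta=(4I^3-J^2)/27$ and the cubic resolvent is $Q_F(z)=z^3-3Iz+J$. A *class* is a $\mathrm{GL}_2(\mathbb Z)$-equivalence class. A *$D_4$-form* is an irreducible integral quartic form with Galois group $D_4$, and similarly for $C_4$ and $V_4$.

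An irreducible form has one of these three groups exactly when $Q_F$ has a rational root $L$. The root is unique for $D_4$ and $C_4$. With $M=(L^2-I)/3$ we have
$$I=L^2-3M,\qquad J=2L^3-9LM,\qquad \Delta=M^2(L^2-4M).\tag{1}$$
The heights of Tsang–Xiao [TX] and Bhargava–Shankar [BS] are
$$H_{\rm TX}=\max(L^2,|2L^2-9M|),\qquad H_{\rm BS}=\max(|I|^3,J^2/4)\asymp H_{\rm TX}^3 .$$

### Previous results

Tsang and Xiao divide these forms into families indexed by primitive binary quadratic forms $f$. For **fixed** $f$, their main theorem [TX, Theorem 1.2] says that the number of classes of $D_4$-forms with $H_{\rm TX}\le X$ is

- $c_fX^{3/2}+O_f(X^{1+\varepsilon})$ if $f$ is irreducible;
- $c_fX^{3/2}\log X+O_f(X^{3/2})$ if $f$ is reducible.

The $C_4$- and $V_4$-forms in the family contribute $O_f(X^{1+\varepsilon})$. These errors are not uniform in $f$. Consequently they leave open the asymptotics of $N^\dagger_{\mathbb Z}(X)$, the total number of classes of $D_4$- and $C_4$-forms with $H_{\rm TX}\le X$.

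For the total counts with $H_{\rm BS}\le X$, Xiao [X, §1] records the lower bounds $\gg X^{1/2}\log X$ for $D_4$ and $\gg X^{1/3}$ for each of $C_4$ and $V_4$. He expects the first to be the true order of magnitude, and he proves asymptotics for certain subfamilies with $J=0$. The forms in question are bounded from above, as an error term, in [BS, Lemma 2.4] and in [ST]. I know of no earlier asymptotic formula for the total number of classes.

A related problem is to count polynomials rather than classes. Let $\mathcal N_{\mathcal G}(H)$ be the number of irreducible integer quartics with Galois group $\mathcal G$ and coefficients in $[-H,H]$. Anderson, Chow, Dietmann, Hokken and Koymans [ACDHK] recently proved that
$$\mathcal N_{D_4}(H)=C_1H^3\log H+O(H^3\sqrt{\log H}),\qquad \mathcal N_{C_4}(H)+\mathcal N_{V_4}(H)\ll H^3\sqrt{\log H}.$$

### New results

Put $\rho=\zeta(2)/\zeta(3)$, and let $\tau=0.596\ldots$ be the real root of $\tau^3+3\tau=2$.

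**Theorem 1.** *There are constants $c_{\rm TX}$ and $c_{\rm BS}$ such that the following hold.*

*(a) The number of classes of $D_4$-forms with $H_{\rm TX}\le X$ is*
$$\frac{73\rho+12}{216}\,X^{3/2}\log X+c_{\rm TX}X^{3/2}+O(X^{4/3+\varepsilon}).$$
*The same formula holds for $N^\dagger_{\mathbb Z}(X)$.*

*(b) The number of classes of $D_4$-forms with $H_{\rm BS}\le X$ is*
$$\Big(\frac{7\rho+1}{27}+\frac{5\rho+1}{54}\Big(\tau+\log\frac2\tau\Big)\Big)X^{1/2}\log X+c_{\rm BS}X^{1/2}+O(X^{4/9+\varepsilon}).$$

*(c) The number of classes of $C_4$- and $V_4$-forms with $H_{\rm BS}\le X$ is $O(X^{1/3+\varepsilon})$.*

Part (b) confirms Xiao's expectation, and the exponent $1/3$ in (c) is sharp by the lower bounds above. Parts (a) and (b) follow from a result for general regions and each signature.

**Theorem 2.** *Let $\Omega$ be a bounded semialgebraic subset of the $(L,M)$-plane. Let $\omega_1,\omega_2,\omega_3$ be the areas of its parts where $4M>L^2$, where $0<4M<L^2$, and where $M<0$, respectively. The number of classes of $D_4$-forms with $r$ real roots and $(L/T,M/T^2)\in\Omega$ is*
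$$\kappa_r\,T^3\log (T^2)+c_r(\Omega)\,T^3+O_{\Omega,\varepsilon}(T^{8/3+\varepsilon}),$$
*where $c_r(\Omega)$ is a constant and*
$$\kappa_4=\frac\rho4(\omega_2+\omega_3)+\frac{\rho+1}{16}\omega_2,\qquad \kappa_2=\frac\rho2\omega_1+\frac{\rho+1}{8}\omega_1,$$
$$\kappa_0=\frac\rho2(\omega_2+\omega_3)+\frac{\rho+1}{16}(\omega_2+2\omega_3).$$

The second summand of each $\kappa_r$ comes from the forms that are $\mathrm{GL}_2(\mathbb Q)$-equivalent to some $ax^4+bx^2y^2+cy^4$. These make up about 25.4% of the classes in Theorem 1(a).

**Theorem 3.** *There are constants $C_1>0$ and $C_0$ such that*
$$\mathcal N_{D_4}(H)=C_1H^3\log H+C_0H^3+O(H^{8/3+\varepsilon}),\qquad \mathcal N_{C_4}(H)+\mathcal N_{V_4}(H)\ll H^{8/3+\varepsilon}.$$

The secondary constants arise as convergent series and integrals. I do not evaluate them in closed form, and I do not claim that the exponent $8/3$ is optimal.

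### Method

We write $F=h(u,v)$ with binary quadratic forms $h,u,v$. This representation is due to Tsang and Xiao [TX2]; see also [X, §3] and [ACDHK, §5]. It factors $M$ as $\operatorname{Res}(u,v)\cdot\operatorname{disc}h$.

Fixing $f$ amounts to fixing $(u,v)$ and counting $h$, which works when the first factor is small. When it is large, we fix $h$ and count $(u,v)$. This is Dirichlet's hyperbola method, in the spirit of the count of $D_4$-fields in [ASVW]. We obtain uniformity from Bhargava's averaging method [B, BS], applied to a product of two groups.

### Conventions and quoted results

Zero counts as a square. The value of $\varepsilon>0$ may change from line to line. Semialgebraic sets are always defined by boundedly many polynomials of bounded degree. Implied constants may depend on these bounds, on $\varepsilon$ and on $\Omega$.

**(D)** (Davenport [Da].) Suppose a semialgebraic set $\mathcal R$ lies in a box of volume $B$ with all sides at least $U\ge1$. Then $\mathcal R$ contains $\operatorname{vol}\mathcal R+O(B/U)$ integer points. In particular, a nonzero polynomial of bounded degree has $O(B/U)$ integer zeros in the box.

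**(R)** ([ELMV, Proposition 3.4].) Fix a nondegenerate integral ternary quadratic form $Q$. Let $ax^2+bxy+cy^2$ be integral and nondegenerate, and let $m^2$ be the largest square dividing $\gcd(a,b,c)$. The number of its embeddings in $(\mathbb Z^3,Q)$ modulo $\mathrm{SO}_Q(\mathbb Z)$ is $O(m\max(|a|,|b|,|c|)^\varepsilon)$.

**(O)** ([BS, §§2–3].) Let $\mathrm{PGL}_2$ act on forms of degree $2j$ by $\gamma\cdot F=(\det\gamma)^{-j}F((x,y)\gamma)$. This action preserves $I$ and $J$. Over a field $k$ of characteristic zero, the stabilizer of a quartic with $\Delta\ne0$ has order $1+\#\{z\in k:Q_F(z)=0\}$. Over $\mathbb R$, each $(I,J)$ with $\Delta<0$ belongs to one orbit, with two real roots. Each $(I,J)$ with $\Delta>0$ belongs to three orbits, one with four real roots and two with none.

## 2. Triples

Let $V$ be the space of forms $u=u_0x^2+u_1xy+u_2y^2$, with the pairing
$$\langle u,v\rangle=u_1v_1-2u_0v_2-2u_2v_0 .$$
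Thus $\langle u,u\rangle=\operatorname{disc}u$. The action in (O) identifies $\mathrm{PGL}_2$ with $\mathrm{SO}(V)$, over $\mathbb Z$ and over fields of characteristic zero.

A *triple* is $w=(P,h)$ with $P=(u,v)\in V^2$ and $h\in V$. Put $m_{ij}=u_iv_j-u_jv_i$ and
$$F_w=h_0u^2+h_1uv+h_2v^2,\qquad q_P=\langle v,v\rangle x^2-2\langle u,v\rangle xy+\langle u,u\rangle y^2,$$
$$D=m_{02}^2-m_{01}m_{12}=\tfrac1{16}\operatorname{disc}q_P,\qquad E=\operatorname{disc}h,\qquad L=\tfrac12\langle q_P,h\rangle,\qquad M=DE.$$

There are two commuting actions on triples.

- The group $\mathrm{PGL}_2$ acts on $u$ and $v$, and hence on $F_w$. It fixes $h$ and $q_P$.
- An element $\gamma\in\mathrm{GL}_2$ acts on the column $(u,v)^t$ and sends $h$ to $h\circ\gamma^{-1}$. It sends $q_P$ to $(\det\gamma)^2q_P\circ\gamma^{-1}$ and $D$ to $(\det\gamma)^2D$. It fixes $F_w$, $L$ and $M$.

If $D\ne0$, these actions over $\mathbb C$ move $P$ to $(x^2,y^2)$. There $F_w=h_0x^4+h_1x^2y^2+h_2y^4$, $L=2h_1$ and $M=h_1^2-4h_0h_2$, and (1) is immediate. By continuity, (1) holds for all triples.

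Call $w$ *nondegenerate* if $DE(L^2-4M)\neq0$. Call an integral pair $P$ *primitive* if its minors $m_{ij}$ are coprime. A *marked form* is a pair $(F,L)$ with $\Delta(F)\ne0$ and $Q_F(L)=0$.

**Lemma 4.** *Over a field $k$ of characteristic zero, $w\mapsto(F_w,L)$ is a bijection from $\mathrm{GL}_2(k)$-orbits of nondegenerate triples to marked forms. It is also a bijection from $\mathrm{GL}_2(\mathbb Z)$-orbits of nondegenerate integral triples with $P$ primitive to integral marked forms.*

*Proof.* If $u,v$ are independent, so are $u^2,uv,v^2$. Hence a triple with $F_w=F$ is determined up to $\mathrm{GL}_2$ by the plane spanned by $u$ and $v$. Factoring $h$ over $\bar k$ shows that this plane is spanned by two complementary quadratic factors of $F$. So there are at most three such planes.

Over $\bar k$ we may assume that $F=ax^4+bx^2y^2+ay^4$. The planes with bases $(x^2,y^2)$ and $(x^2\pm y^2,xy)$ all occur, with $L=2b$ and $L=-b\pm6a$. These are the three roots of $Q_F$. Thus planes correspond bijectively and Galois-equivariantly to roots, which proves the first assertion.

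For the second, choose $P$ to be a basis of the integral points of the plane. If $h$ were not integral, clearing denominators would give a prime $p$ and a nonzero form $\bar h$ over $\mathbb F_p$ with $\bar h(u,v)=0$. Factoring $\bar h$ would make $u,v$ dependent modulo $p$, contrary to primitivity. ∎

Put $G_1=\mathrm{PGL}_2(\mathbb R)$ and $G_2=\{\gamma\in\mathrm{GL}_2(\mathbb R):\det\gamma=\pm1\}$. Since $\mathrm{GL}_2$ acts freely on nondegenerate triples, Lemma 4 has two consequences.

- Classes of integral marked forms correspond to $\mathrm{PGL}_2(\mathbb Z)\times\mathrm{GL}_2(\mathbb Z)$-orbits of the integral triples in the lemma, with isomorphic stabilizers.
- A real nondegenerate $G_1\times G_2$-orbit is specified by a $G_1$-orbit of marked forms and an arbitrary value of $|D|>0$. Again the stabilizers are isomorphic.

Call an integral marked form *exceptional* if $L^2-4M$ or $E(L^2-4M)$ is a square.

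**Lemma 5.** *Let $(F,L)$ be an integral marked form.*

*(a) If $E$ is a square, then $F$ is reducible. Otherwise $F$ is a $D_4$-form if and only if it is not exceptional.*

*(b) Suppose $L^2-4M$ is not a square. The stabilizer of $F$ in $\mathrm{PGL}_2(\mathbb Z)$ is trivial unless $|D|=1$. In that case it is generated by an involution of determinant $-D$.*

*Proof.* (a) Factoring $h$ splits $F$ into two quadratics over $\mathbb Q(\sqrt E)$. The Galois group lies in the copy of $D_4$ that preserves this pairing of the roots. The three nontrivial quadratic characters of $D_4$ are the action on the two pairs, the sign, and their product. They correspond to $E$, $\Delta$ and $E\Delta$. A subgroup of $D_4$ is proper exactly when one of these characters is trivial on it.

(b) The resolvent has only one rational root, so by (O) the stabilizer in $\mathrm{PGL}_2(\mathbb Q)$ has order two. Direct substitution shows that
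$$\begin{pmatrix}m_{02}&-m_{01}\\ m_{12}&-m_{02}\end{pmatrix}$$
sends $u,v$ to $-u,-v$, so it is the nontrivial element. This matrix is primitive and has determinant $-D$. ∎

## 3. Sparse sets of invariants

**Lemma 6.** *Let $\mathcal Z$ be a set of integer pairs $(L,M)$ with $L\ll T$ and $M\ll T^2$, containing at most $Z$ pairs for each $L\ne0$. The number of classes of integral marked forms with invariants in $\mathcal Z$ is $O(T^{1+\varepsilon}(Z+T))$.*

*Proof.* Fix $(L,M)$ and one of the $O(T^\varepsilon)$ factorizations $M=DE$. The pair $(q_P,h)$ embeds the nondegenerate form $16Dx^2+4Lxy+Ey^2$ in $V(\mathbb Z)$. By (R), there are $O(mT^\varepsilon)$ such pairs modulo $\mathrm{GL}_2(\mathbb Z)$, where $m$ is the largest integer with $m^2\mid4L$ and $m^4\mid16M$. By reduction theory we may choose representatives in which $q_P$ has coefficients $O(T^2)$.

A primitive $P$ extends to a basis of $V(\mathbb Z)$, whose Gram determinant is $-4$. Every term of that determinant involves one of $\langle u,u\rangle,\langle u,v\rangle,\langle v,v\rangle$, so their greatest common divisor divides $4$. By (R) again, each $q_P$ comes from $O(T^\varepsilon)$ primitive pairs modulo $\mathrm{PGL}_2(\mathbb Z)$.

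Thus $(L,M)$ accounts for $O(mT^\varepsilon)$ classes. The sum of $m$ over the pairs with $L\ne0$ is
$$\ll Z\sum_{m\ll\sqrt T}m\cdot T/m^2\ll ZT\log T.$$
Over the pairs with $L=0$ and $M\neq 0$ it is $\ll\sum_m m\cdot T^2/m^4\ll T^2$. ∎

**Corollary 7.** *Among the classes of integral marked forms with $L\ll T$ and $M\ll T^2$, only $O(T^{2+\varepsilon})$ are exceptional or have $M$ or $4M-L^2$ equal to a square.*

*Proof.* For a given $L$, there are $O(T)$ values of $M$ for which $M$ or $\pm(L^2-4M)$ is a square.

If $E(L^2-4M)$ is a square, then $L^2-4M=E_0N^2$, where $E_0$ is the squarefree part of $E$ and $N\ll T$ is an integer. Since $E_0\mid M$, we get $E_0\mid L$. For $L\neq0$ this leaves $O(T^{1+\varepsilon})$ values of $M$. Now apply Lemma 6. ∎

Taking $T=X^{1/6}$ and using Lemma 5(a) proves **Theorem 1(c)**.

## 4. Lattice points in skew boxes

We treat two cases together. Case I will count classes and Case II will count polynomials.

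Let $\lambda$ be counting measure on the primitive pairs with $D$ not a square in Case I, and on all primitive pairs in Case II. Let $\nu$ be counting measure on the integral $h$ with $E$ not a square. Define
$$\lambda_0=\frac{dP}{\zeta(2)\zeta(3)},\qquad\nu_0=dh,\qquad\lambda_1=\lambda-\lambda_0,\qquad\nu_1=\nu-\nu_0,$$
where $dP$ and $dh$ are Lebesgue measure.

Fix $c\ge1$. For $R,S,t_1,t_2\ge1$ define the boxes
$$\mathcal P:\quad |u_i|\le U_i:=cRt_1^{i-1}t_2^{-1/2},\quad |v_i|\le U_i':=cRt_1^{i-1}t_2^{1/2},$$
$$\mathcal H:\quad |h_i|\le cSt_2^{1-i}\qquad(i=0,1,2).$$
Their volumes are $\asymp R^6$ and $\asymp S^3$. In Case II we always take $t_1=1$.

**Lemma 8.** *We have $\nu(\mathcal H)\ll S^3$. For semialgebraic $\mathcal R\subset\mathcal H$,*
$$|\nu_1(\mathcal R)|\ll\min(S^{2+\varepsilon}t_2,\,S^3).$$

*Proof.* If $t_2>cS$, every integer point has $h_2=0$, so $\nu(\mathcal H)=0$ and the claims hold. Otherwise (D) counts the integer points with error $O(S^2t_2)$, and those with $h_0h_2=0$ number $O(S^2t_2)$. For each of the $O(S^2)$ choices with $h_0h_2\ne0$, the equation $h_1^2-N^2=4h_0h_2$ has $O(S^\varepsilon)$ solutions. ∎

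**Lemma 9.** *We have $\lambda(\mathcal P)=0$ unless $t_1,t_2\le c^2R^2$. For semialgebraic $\mathcal R\subset\mathcal P$,*
$$|\lambda_1(\mathcal R)|\ll R^{5+\varepsilon}t_1t_2^{1/2}.$$

*Proof.* Let $U=U_0$, the smallest of the six bounds. The asserted error is $O(R^{6+\varepsilon}/U)$.

In Case I, $D$ is a square if $u_0=u_1=0$ or if $u_0=v_0=0$. So $\lambda(\mathcal P)\ne0$ forces $U_1,U_0'\ge1$. The same holds in Case II, because $u\ne0$ and $t_1=1$. This gives the first claim.

If $U<1$, it follows that $\lambda(\mathcal P)\ll R^6/U$, and also $\lambda_0(\mathcal P)\ll R^6/U$. We may therefore assume $U\ge1$. All coordinates are then $O(R^6)$.

*Square values of $D$.* By (D) we may ignore the points with $u_0m_{01}\operatorname{disc}u=0$. For the others, fix every coordinate except $v_2$ and use the identity
$$(2u_0m_{02}-u_1m_{01})^2-4u_0^2D=m_{01}^2\operatorname{disc}u .$$
If $D$ is a square, the left side factors, and the divisor bound leaves $O(R^\varepsilon)$ values of $v_2$. So square values of $D$ contribute $O(R^{6+\varepsilon}/U)$, and it suffices to count all primitive pairs.

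*Large common divisors.* Let $n(P)=\gcd(m_{01},m_{02},m_{12})$. We claim that $O(R^{6+\varepsilon}/U)$ integer points of $\mathcal P$ have $n=n(P)>U$. We may assume $u_0m_{01}\ne0$. Put $b=\gcd(n,u_0)\le U$, and choose the data in the following order.

1. There are $O(UR^\varepsilon)$ choices of $u_0$ and $b$.
2. Since $b\mid u_1v_0$, we have $b=b_1b_2$ with $b_1\mid u_1$ and $b_2\mid v_0$. This gives $O(R^\varepsilon U_1U_0'/b)$ choices of $(u_1,v_0)$.
3. There are $O(U_2U_1')$ choices of $(u_2,v_1)$, and then $O(R^\varepsilon)$ choices of $n\mid m_{01}$.
4. The condition $n\mid m_{02}$ fixes $v_2$ modulo $n/b$. This gives $O(U_2'b/n+1)=O(U_2'b/U)$ choices.

Multiplying these bounds proves the claim.

*The sieve.* Put $\theta(P)=\sum_{n\le U,\ n\mid n(P)}\mu(n)$. If $1\le n(P)\le U$, this is the indicator of primitivity. If $n(P)>U$, it is $O(R^\varepsilon)$. If $n(P)=0$, it is $O(U)$. Only $O(R^6/U^2)$ points have $n(P)=0$, because then either $u=0$, or $v$ is determined by $u$ and one of its own coordinates. So it suffices to sum $\theta$ over $\mathcal R$.

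For squarefree $n$, the condition $n\mid n(P)$ defines $\prod_{p\mid n}(p^4+p^3-p)\ll n^{4+\varepsilon}$ residue classes modulo $n$. For $n\le U$, each class has $n^{-6}\operatorname{vol}\mathcal R+O(R^6/(Un^5))$ points in $\mathcal R$, by (D). Summing over $n$ and completing the series gives
$$\operatorname{vol}\mathcal R\cdot\prod_p(1-p^{-2})(1-p^{-3})+O(R^{6+\varepsilon}/U).\qquad∎$$

## 5. The hyperbola argument

We use the following data.

| | Case I | Case II |
|---|---|---|
| $G$ | $G_1\times G_2$ | $G_2$ |
| $\Gamma$ | $\mathrm{PGL}_2(\mathbb Z)\times\mathrm{GL}_2(\mathbb Z)$ | $\mathrm{GL}_2(\mathbb Z)$ |
| $\delta(P)$ | $\lvert D\rvert$ | $m_{01}^2+m_{02}^2+m_{12}^2$ |
| $\lVert w\rVert$ | $\max(\lvert L\rvert,\lvert M\rvert^{1/2})$ | largest absolute value of a coefficient of $F_w$ |

The functions $\delta$, $E$ and $\|w\|$ are $G$-invariant. For $a,b>0$, the map $(P,h)\mapsto(aP,bh)$ multiplies them by $a^4$, $b^2$ and $a^2b$ respectively.

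Fix a sufficiently large constant $c_0$. Let $W(R,S)$ be the set of real nondegenerate triples with
$$\delta\le c_0R^4,\qquad|E|\le c_0S^2,\qquad\|w\|\le c_0R^2S .$$

**Lemma 10.** *We have $\delta|E|\ll\|w\|^2$, with an absolute constant. Every $G$-orbit in $W(1,1)$ contains a triple with coordinates $O(1)$.*

*Proof.* *Case I.* The inequality is trivial. Consider any pair in $V(\mathbb R)^2$ with a bounded nonsingular Gram matrix. After rotating the pair by an element of $\mathrm{SO}(2)$, its members are bounded multiples of orthogonal vectors of discriminant $\pm1$. By Witt's theorem, such orthogonal pairs form finitely many $\mathrm{SO}(V)$-orbits. So the original pair has a bounded $\mathrm{SO}(V)$-translate.

Apply this first to $(q_P,h)$, using $G_2$, which acts on it through $\mathrm{SO}(V)$ up to sign. The Gram entries are $16D,2L,E$ and the determinant is $-4(L^2-4M)\ne0$. Once $q_P$ and $h$ are bounded, apply it to $P$, using $G_1$.

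*Case II.* Use $G_2$ to make $u,v$ orthogonal in the Euclidean sense, of equal length $a=\delta^{1/4}$. Since $u^2,uv,v^2$ are independent, compactness gives $\|w\|\asymp a^2\max|h_i|$. This proves the inequality.

Now let $w\in W(1,1)$, and rotate so that $h_1=0$ and $|h_0|\ge|h_2|$. If $|h_0|\le 1$ we are done. Otherwise replace $(u,v)$ by $(|h_0|^{1/2}u,|h_0|^{-1/2}v)$. The new triple is bounded, because $a$, $a^2|h_0|$ and $|h_0h_2|$ are all $O(1)$. ∎

### Averaging

Let $\xi$ be a $\Gamma$-invariant measure on triples and $\mathcal E$ a $G$-invariant Borel set of nondegenerate triples. Define
$$\xi[\mathcal E]=\int_{\mathcal E}\chi\,d\xi,$$
where $\chi\ge0$ is any measurable function with $\sum_{\gamma\in\Gamma}\chi(\gamma w)=1$ on $\mathcal E$. Unfolding shows that this does not depend on $\chi$. For a counting measure it is the number of $\Gamma$-orbits, each weighted by $1/\#\mathrm{Stab}_\Gamma$. We extend the notation linearly, and write $\lambda\nu$ for $\lambda\otimes\nu$.

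By Lemma 10 and semialgebraic choice [vdD, Chapter 6, §1], there is a bounded semialgebraic set $\Sigma\subset W(1,1)$ meeting each orbit in $W(1,1)$ exactly once. Fix a compact semialgebraic set $G_0\subset G$ of positive volume, and put
$$\phi(w)=\frac{\#\{g\in G_0:g^{-1}w\in\Sigma\}}{\operatorname{vol}(G_0)\,\#\mathrm{Stab}_G(w)} .$$
Stabilizers have order at most four, so $\phi$ is a finite linear combination of indicators of bounded semialgebraic sets. It satisfies $\int_G\phi(g^{-1}w)\,dg=1$ on $W(1,1)$. The function $\phi_{R,S}(P,h)=\phi(P/R,h/S)$ does the same on $W(R,S)$.

Let $\mathcal F$ be the standard fundamental domain for $\Gamma\backslash G$. For $\mathcal E\subset W(R,S)$ we may take $\chi(w)=\int_{\mathcal F}\phi_{R,S}(g^{-1}w)\,dg$. Hence
$$\xi[\mathcal E]=\int_{\mathcal F}\int_{\mathcal E}\phi_{R,S}(g^{-1}w)\,d\xi(w)\,dg.\tag{2}$$

Each $g\in\mathcal F$ has components $\operatorname{diag}(t_j^{-1/2},t_j^{1/2})k_j$, with $t_j\ge1$ and $k_j$ in a fixed compact set. Haar measure projects to $O(\prod_j t_j^{-2}dt_j)$. In Case II only $j=2$ occurs.

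Therefore, for semialgebraic $\mathcal E$ and a suitable constant $c$, the inner integral in (2) is a linear combination of $O(1)$ terms $\xi(\mathcal R)$. The coefficients are bounded, and each $\mathcal R\subset\mathcal P\times\mathcal H$ is semialgebraic.

**Lemma 11.** *Let $R,S\ge1$ and let $\mathcal E\subset W(R,S)$ be $G$-invariant and semialgebraic. For $\lambda'\in\{\lambda,\lambda_0\}$ and $\nu'\in\{\nu,\nu_0\}$, the quantity $\lambda'\nu'[\mathcal E]$ is finite, and*
$$\lambda_1\nu'[\mathcal E]\ll R^{5+\varepsilon}S^3,\qquad \lambda'\nu_1[\mathcal E]\ll R^{6+\varepsilon}S^{2+\varepsilon}.$$

*Proof.* Use Lemma 9 for $t_1\le c^2R^2$, and the bound $\lambda_0(\mathcal P)\ll R^6$ beyond that. This gives
$$\int_1^\infty\sup_{\mathcal R\subset\mathcal P}|\lambda_1(\mathcal R)|\frac{dt_1}{t_1^2}\ll R^{5+\varepsilon}t_2^{1/2},\qquad\int_1^\infty\lambda'(\mathcal P)\frac{dt_1}{t_1^2}\ll R^{6+\varepsilon}.$$
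The second bound follows from the first, because $\lambda(\mathcal P)=0$ unless $t_2\ll R^2$. In Case II both bounds hold without the integration.

Now apply Fubini's theorem in (2), noting that the fibres of each $\mathcal R$ are semialgebraic. Finiteness follows from $\nu'(\mathcal H)\ll S^3$. By Lemma 8, the two quantities to be estimated are bounded by constant multiples of
$$R^{5+\varepsilon}S^3\int_1^\infty t_2^{-3/2}\,dt_2\qquad\text{and}\qquad R^{6+\varepsilon}\int_1^\infty\min(S^{2+\varepsilon}t_2,S^3)\frac{dt_2}{t_2^2}.\qquad∎$$

We shall use the inequality
$$\min(R^5S^3,R^6S^2)\le(R^5S^3)^{2/3}(R^6S^2)^{1/3}=(R^2S)^{8/3}.\tag{3}$$

**Proposition 12.** *Fix a $G$-invariant semialgebraic set $\mathcal A$ of nondegenerate triples on which $\|w\|$ is bounded. Suppose it is stable under $(P,h)\mapsto(aP,a^{-2}h)$ for all $a>0$. Put $\mathcal A_T=\{(P,Th):(P,h)\in\mathcal A\}$. There are constants $\kappa',\kappa''$ such that, for $T\geq 2$,*
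$$\lambda\nu[\mathcal A_T]=\kappa T^3\log(T^2)+\kappa'T^3+O(T^{8/3+\varepsilon}),$$
$$\lambda\nu[\mathcal A_T\cap\{\delta=1\}]=\kappa''T^3+O(T^{2+\varepsilon}),$$
*where $\kappa=\lambda_0\nu_0[\mathcal A\cap\{1\le\delta<2\}]/\log2$.*

*Proof.* For the second formula, Lemma 11 with $(R,S)=(1,T)$ lets us replace $\nu$ by $\nu_0$. Scaling $h$ shows that the resulting quantity is a constant times $T^3$.

For the first formula, note that $\lambda\nu$ is supported where $\delta\ge1$ and $|E|\ge1$. Let $\mathcal A_T'$ be this part of $\mathcal A_T$. By Lemma 10, we have $\delta,|E|<2^K$ on $\mathcal A'_T$, for an integer $K$ with $2^K\asymp T^2$. We evaluate on $\mathcal A_T'$ each term of
$$\lambda\nu=\lambda_1\nu_1+\lambda_1\nu_0+\lambda_0\nu_1+\lambda_0\nu_0 .$$

*The term $\lambda_1\nu_1$.* For $0\le j<K$, the part with $2^j\le\delta<2^{j+1}$ lies in $W(R,S)$, where
$$R=2^{j/4},\qquad S=\max(1,T/R^2),\qquad R^2S\asymp T.\tag{4}$$
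Since $\lambda_1\nu_1=\lambda_1\nu-\lambda_1\nu_0=\lambda\nu_1-\lambda_0\nu_1$, both bounds of Lemma 11 apply. By (3), the total over $j$ is $O(T^{8/3+\varepsilon})$.

*The term $\lambda_1\nu_0$.* Scaling $h$ shows that, for every $T>0$,
$$\lambda_1\nu_0[\mathcal A_T\cap\{2^j\le\delta<2^{j+1}\}]=b_jT^3,$$
with $b_j$ independent of $T$. To bound $b_j$, take $T=2^{j/2}$ and apply Lemma 11 with $(R,S)=(2^{j/4},1)$. This gives $b_j\ll2^{-j(1/4-\varepsilon)}$.

The union of these sets over $0\le j<K$ contains $\mathcal A_T'$. The difference has $|E|<1$, so it lies in $W(T^{1/2},1)$ and contributes $O(T^{5/2+\varepsilon})$. Completing the series gives
$$\lambda_1\nu_0[\mathcal A_T']=T^3\sum_{j\ge0}b_j+O(T^{5/2+\varepsilon}).$$

*The term $\lambda_0\nu_1$.* The set $\mathcal A_T$ is also the image of $\mathcal A$ under $P\mapsto T^{1/2}P$. Hence
$$\lambda_0\nu_1[\mathcal A_T\cap\{2^j\le|E|<2^{j+1}\}]=b_j'T^3 .$$
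For $T=2^{j/2}$ this set lies in $W(1,T)$ by Lemma 10, so $b_j'\ll2^{-j(1/2-\varepsilon)}$. The part with $\delta<1$ and $1\le|E|<2^K$ lies in $W(1,T)$. As before,
$$\lambda_0\nu_1[\mathcal A_T']=T^3\sum_{j\ge0}b'_j+O(T^{2+\varepsilon}).$$

*The term $\lambda_0\nu_0$.* Put $m=\delta|E|$. The map $(P,h)\mapsto(aP,a^{-2}h)$ preserves $\mathcal A$, $\lambda_0\nu_0$ and $m$, and multiplies $\delta$ by $a^4$. So the image under $(\delta,m)$ of the quotient measure on $\mathcal A$ has the form $\delta^{-1}d\delta\otimes\varpi$. Here $\varpi$ has bounded support and total mass $\kappa$.

The part of a bounded set of triples where $|E|\le\eta$ has volume $O(\eta^{1/2})$, as one sees by integrating first in $h_1$. So (2) gives $\varpi((0,\eta])\ll\eta^{1/2}$.

After scaling $h$, the conditions defining $\mathcal A'_T$ become $1\le\delta\le T^2m$. Therefore
$$\lambda_0\nu_0[\mathcal A_T']=T^3\int\max(0,\log(T^2m))\,d\varpi=\kappa T^3\log(T^2)+T^3\int\log m\,d\varpi+O(T^2).$$
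Adding the four terms completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

We work in Case I, and split the classes according to whether $D$ is a square.

### 6.1. Non-square $D$

Let $\mathcal A$ be the set of real nondegenerate triples with $(L,M)\in\Omega$ for which $F_w$ has $r$ real roots. By Lemmas 4 and 5 and Corollary 7, the number of classes in Theorem 2 with $D$ not a square is
$$\lambda\nu[\mathcal A_T]+\lambda\nu[\mathcal A_T\cap\{\delta=1\}]+O(T^{2+\varepsilon}).$$
The second term restores full weight to the orbits with stabilizer of order two. Proposition 12 applies, and it remains to compute $\kappa$.

Normalize Haar measure on $G_1$ and $G_2$ so that the basis $e_{11},e_{21},e_{12}$ of their common Lie algebra $\mathfrak{pgl}_2(\mathbb R)$ spans unit volume. Each factor of $\Gamma\backslash G$ then has the classical volume $2\zeta(2)$.

Near a pair $(u,v)$ with nonsingular Gram matrix, take as coordinates $g_1\in G_1$ and $(a,b,c)=(\langle u,u\rangle,\langle u,v\rangle,\langle v,v\rangle)$. We claim that
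$$du\,dv=\tfrac18\,dg_1\,da\,db\,dc.\tag{5}$$

Both volume forms are $\mathrm{PGL}_2$-invariant and transform by $\det^3$ under $\mathrm{GL}_2$. Over $\mathbb C$ these groups together act transitively on such pairs, so it suffices to compute at $(x^2,y^2)$. There the Lie algebra basis gives the tangent vectors $(x^2,-y^2)$, $(2xy,0)$ and $(0,2xy)$, while
$$da=-4\,du_2,\qquad db=-2(du_0+dv_2),\qquad dc=-4\,dv_0 .$$
The Jacobian is therefore $(2\cdot2)/(4\cdot2\cdot4)=1/8$, which proves (5).

Since $q_P$ has coefficients $(c,-2b,a)$, we get $dP=\frac1{16}dg_1\,dq_P$. Apply (5) again to $(q_P,h)$, whose Gram entries are $(16D,2L,E)$. This gives
$$dP\,dh=\tfrac14\,dg_1\,dg_2\,dD\,dE\,dL=\tfrac14\,dg_1\,dg_2\,\frac{d\delta}{\delta}\,dL\,dM .$$

Now $\frac14(2\zeta(2))^2/(\zeta(2)\zeta(3))=\rho$. The description of real orbits in §2 therefore yields
$$\kappa=\rho\iint_\Omega\sum_{F}\frac1{\#\mathrm{Stab}_{G_1}(F)}\,dL\,dM,$$
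where $F$ runs over the real orbits with invariants (1) and $r$ real roots. By (O), for $r=4,2,0$ this equals
$$\tfrac\rho4(\omega_2+\omega_3),\qquad\tfrac\rho2\omega_1,\qquad\tfrac\rho2(\omega_2+\omega_3)$$
respectively. These are the first summands of the $\kappa_r$.

### 6.2. Square $D$

Suppose $D=k^2$ with $k\ge1$. Then $q_P$ splits over $\mathbb Q$. So the plane of $P$ is spanned by $\ell_1^2$ and $\ell_2^2$, for primitive integral linear forms $\ell_1,\ell_2$ that are unique up to sign and order. The form $F$ is a linear combination of $\ell_1^4$, $\ell_1^2\ell_2^2$ and $\ell_2^4$.

If $E$ is a square, so is $M$. If the coefficients of $\ell_1^4$ and $\ell_2^4$ have equal absolute value, then $|L^2-4M|$ is a square, by (6) below. By Corollary 7, including or omitting these classes and the exceptional ones costs $O(T^{2+\varepsilon})$. All other classes consist of $D_4$-forms.

**Normal forms.** Order $\ell_1,\ell_2$ so that the coefficient of $\ell_1^4$ is the smaller in absolute value. A unique element of $\mathrm{PSL}_2(\mathbb Z)$ then brings them, up to sign, to
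$$\ell_1=\beta x+\alpha y,\qquad\ell_2=y,\qquad0\le\alpha<\beta,\quad\gcd(\alpha,\beta)=1 .$$

Put $n=\beta\gcd(\beta,2)$ and $\sigma=\beta^2/n^2$. A primitive basis of the plane is $u=(\ell_1^2-\alpha^2\ell_2^2)/n$, $v=\ell_2^2$. Hence $k=\beta/\gcd(\beta,2)=n\sigma$. We have $n^2F=A\ell_1^4+B\ell_1^2\ell_2^2+C\ell_2^4$, where
$$A=h_0,\qquad B=nh_1-2\alpha^2h_0,\qquad C=n^2h_2-n\alpha^2h_1+\alpha^4h_0,$$
and
$$L=2\sigma B,\qquad L^2-4M=16\sigma^2AC.\tag{6}$$

Let $N_{\alpha,\beta}$ count the integral $h$ for which $|A|<|C|$, $\Delta\ne0$, $(L/T,M/T^2)\in\Omega$, and $F$ has $r$ real roots. These numbers count $\mathrm{SL}_2(\mathbb Z)$-classes.

By Lemma 5(b), a non-exceptional class is a single $\mathrm{SL}_2(\mathbb Z)$-class if $k=1$, that is, if $\beta\le2$. Otherwise it splits into two. So we must sum $N_{\alpha,\beta}$ with the weights $e_\beta=1$ for $\beta\le2$ and $e_\beta=\frac12$ for $\beta\ge3$.

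**Large $\beta$.** If $\beta>T^{1/2}$, then $M$ is divisible by $k^2$ for some $k>T^{1/2}/2$. There are $O(T^{3/2})$ such nonzero $M\ll T^2$. By Lemma 6, these classes number $O(T^{5/2+\varepsilon})$.

**Small $\beta$.** Let $\beta\le T^{1/2}$ and fix $A$. By (6), $0<|A|\ll T$. The pair $(B,C)$ ranges over a semialgebraic region $\mathcal R_A$ on which $B\ll T$ and $C\ll T^2/|A|$.

Here $B$ lies in one residue class modulo $n$, and for each $B$ the integer $C$ lies in one class modulo $n^2$. Every horizontal or vertical line meets $\mathcal R_A$ in $O(1)$ intervals. Summing first over $C$ and then over $B$, we find that the number of points is
$$\frac{\operatorname{area}\mathcal R_A}{n^3}+O\Big(\frac Tn+\frac{T^2}{n^2|A|}\Big).$$
The errors sum over $A$ to $O(\beta^{-1}T^2\log T)$. By (6), $dL\,dM=8\sigma^3|A|\,dB\,dC$, and the condition $|A|<|C|$ becomes $|A|<|L^2-4M|^{1/2}/(4\sigma)$.

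Let $s_r(L,M)$ be the number of signs of $A$ for which $Ax^4+Bx^2y^2+Cy^4$ has $r$ real roots. Its nonzero values are as follows.

- If $4M>L^2$, then $AC<0$, and $s_2=2$.
- If $0<4M<L^2$, there are four real roots when $AB<0$ and none when $AB>0$. So $s_4=s_0=1$.
- If $M<0$, then $B^2<4AC$, and $s_0=2$.

For all $z>0$ we have $\sum_{1\le a<z}1/a=\log z+\gamma_0+O(1/z)$, where $\gamma_0$ is Euler's constant. Also $|L^2-4M|^{-1/2}$ is integrable on $\Omega$. Summing over $A$ therefore gives
$$N_{\alpha,\beta}=\frac{T^3}{16k^3}\iint_\Omega s_r\cdot\Big(\log\frac{T^2|L^2-4M|}{16\sigma^2}+2\gamma_0\Big)dL\,dM+O\Big(\frac{T^2\log T}\beta\Big).\tag{7}$$

Sum (7) over $\alpha$ and over $\beta\le T^{1/2}$, and complete the convergent series. The total error is $O(T^{5/2}\log T)$.

We have $\sum_\beta\varphi(\beta)\beta^{-3}=\rho$, and the odd $\beta$ contribute $6\rho/7$. Hence
$$\sum_{\beta\ge1}\frac{e_\beta\varphi(\beta)}{k^3}=\frac12\Big(\frac{6\rho}7+8\cdot\frac\rho7\Big)+\frac12+\frac12=\rho+1 .$$

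So the number of classes in Theorem 2 with $D$ a square is
$$\frac{\rho+1}{16}\Big(\iint_\Omega s_r\,dL\,dM\Big)T^3\log(T^2)+\text{const}\cdot T^3+O(T^{5/2+\varepsilon}).$$
This gives the second summands of the $\kappa_r$ and proves **Theorem 2**. ∎

*Remark.* These forms make up the families of [TX] with reducible $f=\pm\ell_1\ell_2$. For fixed $f$, formula (7) and Corollary 7 replace the error $O_f(X^{3/2})$ in [TX, Theorem 1.2(b)] by an explicit secondary term and an error $O_f(X^{1+\varepsilon})$. The denominator $\beta^{3/2}$ printed in that statement should be $\beta^3$, as their proof also shows. The terms $\beta=1,2$ recover the constant $1/9$ of [TX, Corollary 1.3].

### 6.3. The two heights

Summing over $r$ gives
$$\kappa_0+\kappa_2+\kappa_4=\frac{5\rho+1}8\,\omega_1+\frac{7\rho+1}8\,(\omega_2+\omega_3).\tag{8}$$

For $H_{\rm TX}$, take $T=X^{1/2}$ and $\Omega=\{|L|\le1,\ |2L^2-9M|\le1\}$. This region has area $4/9$, and
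$$\omega_1=\int_{-1}^1\Big(\frac19-\frac{L^2}{36}\Big)dL=\frac{11}{54},\qquad\omega_2+\omega_3=\frac{13}{54}.$$
So (8) equals $(73\rho+12)/216$. The $C_4$-forms contribute $O(X^{1+\varepsilon})$ by Corollary 7. This proves **Theorem 1(a)**.

For $H_{\rm BS}$, take $T=X^{1/6}$ and $\Omega=\{|I|\le1,\ |J|\le2\}$. In the coordinates $(L,I)$ we have $dL\,dM=\frac13dL\,dI$ and $J=3IL-L^3$. The condition $L^2>4M$ becomes $I>L^2/4$. The region is symmetric in $L$, and its half with $L>0$ is
$$0<L\le2,\qquad\max\Big(-1,\frac{L^3-2}{3L}\Big)\le I\le1 .$$

The two lower bounds cross at $L=\tau$. Thus $\omega_2+\omega_3=\frac23\int_0^2(1-L^2/4)\,dL=\frac89$, and
$$\omega_1=\frac23\int_0^\tau\Big(1+\frac{L^2}4\Big)dL+\frac23\int_\tau^2\Big(\frac2{3L}-\frac{L^2}{12}\Big)dL=\frac49\Big(\tau+\log\frac2\tau\Big).$$
Since $\log(T^2)=\frac13\log X$, formula (8) gives **Theorem 1(b)**. ∎

## 7. Proof of Theorem 3

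Work in Case II. Take $T=H$, and let $\mathcal A$ be the set of real nondegenerate triples with $\|w\|\le1$. By Lemma 4, $\lambda\nu[\mathcal A_T]$ is the number of integral marked forms with coefficients in $[-T,T]$ and $E$ not a square. Proposition 12 evaluates it, and $\kappa>0$ because $\mathcal A$ has nonempty interior.

By Lemma 5(a), both assertions of Theorem 3 follow once we show that
$$\xi[\mathcal A_T]\ll T^{8/3+\varepsilon},\tag{9}$$
where $\xi$ is the restriction of $\lambda\nu$ to the exceptional nondegenerate triples.

We use a standard consequence of the divisor bound and the theory of Pell's equation. A nondegenerate integral binary quadratic form with coefficients $T^{O(1)}$ takes any given nonzero value at $O(T^\varepsilon)$ integer points of size $T^{O(1)}$.

Decompose dyadically in $\delta$, with $R,S$ as in (4). The measure $\xi(\mathcal P\times\mathcal H)$ vanishes unless all nine coordinate bounds are at least $1$, because $u\ne0$ and $h_2\ne0$. In that case all coordinates are $T^{O(1)}$, and the boxes contain $O(R^6)$ and $O(S^3)$ integer points. An exceptional triple satisfies
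$$L^2-4DE=E_0N^2\ne0,\tag{10}$$
where $N\in\mathbb Z$ and $E_0$ is either $1$ or the squarefree part of $E$. We count such triples in two ways.

*First fix $P$.* There are $O(S^2)$ values of $E$. For each, (10) leaves $O(T^\varepsilon)$ values of $L$.

The integral vector $8Dh-Lq_P$ lies in the nondegenerate plane $q_P^\perp$, and its discriminant is $-16D(L^2-4M)\ne0$. The integer points of this plane have a basis of size $T^{O(1)}$. So there are $O(T^\varepsilon)$ choices of $h$, and
$$\xi(\mathcal P\times\mathcal H)\ll T^\varepsilon R^6S^2 .$$

*Now fix $h$ instead.* Let $\vartheta\notin\mathbb Q$ be a root of $h(z,1)$, and put $\psi=u-\vartheta v$. Then
$$L^2-4M=h_0^2\,\mathrm N_{\mathbb Q(\vartheta)/\mathbb Q}(\operatorname{disc}\psi),\qquad\operatorname{disc}\psi=(\psi_1^2-4\psi_0u_2)+4\psi_0\vartheta\,v_2 .$$
Both sides of the first identity equal the resultant of $h$ and $q_P$.

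As a polynomial in $v_2$, the quantity $L^2-4M$ is therefore a quadratic with distinct roots, unless $\psi_0=0$ or
$$\frac{\psi_1^2}{4\psi_0\vartheta}-\frac{u_2}\vartheta\in\mathbb Q .$$
The first condition forces $u_0=v_0=0$. Given $\psi_0\neq0$ and $\psi_1$, the second holds for at most one integer $u_2$. These cases account for $O(R^6/U_0)$ pairs $P$.

In all other cases, completing the square in (10) leaves $O(T^\varepsilon)$ values of $v_2$ once the other five coordinates are fixed. Hence
$$\xi(\mathcal P\times\mathcal H)\ll T^\varepsilon R^5S^3t_2^{1/2}.$$

Insert both bounds in (2) and integrate against $t_2^{-2}dt_2$. Each dyadic piece contributes $O(T^\varepsilon\min(R^6S^2,R^5S^3))$. By (3) and (4), this proves (9), and hence **Theorem 3**. ∎
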